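\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{The Roberts--Gelman--Gilks formula for arbitrary densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $0.234$ rule for the random walk Metropolis algorithm rests on a formula for the acceptance rate, obtained by Roberts, Gelman and Gilks as a high-dimensional limit for product densities. We prove that this formula is a lower bound for every density with finite Fisher information, in every dimension and for every step size. It is asymptotically exact if and only if the Fourier transform of the square root of the density concentrates in a thin shell. We also show that the optimal acceptance rate can stay above the classical value as the dimension grows.
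\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a probability density on $\R^d$ and let $\sigma>0$. From a point $x$, the \textit{random walk Metropolis algorithm} proposes the point $x+\sigma Z$, where $Z$ is a standard Gaussian vector, and accepts it with probability $\min\{1,f(x+\sigma Z)/f(x)\}$. Let $X$ have density $f$ and be independent of $Z$, and put
$$
W_f(\sigma):=\log\frac{f(X+\sigma Z)}{f(X)}\in[-\infty,\infty).
$$
The \textit{acceptance rate} and the \textit{expected squared jump distance} are
$$
a_f(\sigma):=\E\min\{1,e^{W_f(\sigma)}\},\qquad
\mathcal E_f(\sigma):=\E\left[|\sigma Z|^2\min\{1,e^{W_f(\sigma)}\}\right].
$$
The \textit{Fisher information} of $f$ is $I(f):=4\int|\nabla\sqrt f|^2$ if $\sqrt f\in H^1(\R^d)$, and it is infinite otherwise.

Roberts, Gelman and Gilks \cite{RGG} considered products $f_d=\pi^{\otimes d}$ of a one-dimensional density satisfying suitable smoothness and moment conditions. They proved that, for every $\ell>0$,
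\begin{equation}\label{eq:RGG}
\lim_{d\to\infty}a_{f_d}\left(\frac{\ell}{\sqrt{I(f_d)}}\right)=2\Phi\left(-\frac\ell2\right),
\end{equation}
where $\Phi$ is the standard normal distribution function. The corresponding efficiency $2\ell^2\Phi(-\ell/2)$ has a unique maximizer $\ell_*$, and
$$
\ell_*\approx2.38,\qquad a_*:=2\Phi(-\ell_*/2)\approx0.234,\qquad c_*:=\ell_*^2a_*\approx1.326 .
$$
This is the origin of the rule of tuning $\sigma$ until the acceptance rate is $0.234$.

The rule is applied to densities with no product structure, and it is a long-standing problem to determine what remains of \eqref{eq:RGG} for them (see \cite{RR} and \cite{YRR}). The theory has been extended to certain Gibbs fields \cite{BR}, to products with different scales \cite{Be}, to changes of measure from products \cite{BRS}, to elliptically symmetric unimodal densities \cite{SR} and to less regular products \cite{DLMR}. The closest results to ours are those of Sherlock \cite{S} and of Yang, Roberts and Rosenthal \cite{YRR}, who give general sufficient conditions in terms of the derivatives of $\log f$. In a non-asymptotic direction, Andrieu, Lee, Power and Wang \cite{ALPW} bound the acceptance probability from below at every point, assuming that $\nabla\log f$ is Lipschitz.

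We solve this problem for the stationary acceptance rate. Our first result says that one half of \eqref{eq:RGG} is always true, and that no limit is needed.

\begin{thm}\label{thm:main}
Let $f$ be a probability density on $\R^d$ with $I(f)<\infty$. Then, for every $\sigma>0$,
\begin{equation}\label{eq:main}
a_f(\sigma)\geq2\Phi\left(-\frac{\sigma\sqrt{I(f)}}{2}\right).
\end{equation}
Moreover, there is exactly one $\sigma_f>0$ with $a_f(\sigma_f)=a_*$, and it satisfies
\begin{equation}\label{eq:jump}
\mathcal E_f(\sigma_f)\geq c_*\frac{d-3}{I(f)}.
\end{equation}
\end{thm}

The second result identifies the densities for which the other half is true. Let $\Xi_f$ be a random vector with density $|\widehat{\sqrt f}|^2$, where the Fourier transform is unitary. By Plancherel's theorem, $I(f)=4\E|\Xi_f|^2$.

\begin{thm}\label{thm:equality}
Let $f_k$ be probability densities on $\R^{d_k}$ with $I_k:=I(f_k)<\infty$. The following are equivalent as $k\to\infty$:
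\begin{itemize}
\item[(i)] $a_{f_k}(\ell/\sqrt{I_k})\to2\Phi(-\ell/2)$ for some $\ell>0$.
\item[(ii)] $a_{f_k}(\ell/\sqrt{I_k})\to2\Phi(-\ell/2)$ for every $\ell>0$.
\item[(iii)] $W_{f_k}(\ell/\sqrt{I_k})$ converges in law to $N(-\ell^2/2,\ell^2)$ for every $\ell>0$.
\item[(iv)] $2|\Xi_{f_k}|/\sqrt{I_k}\to1$ in probability.
\end{itemize}
The implications \textup{(iv)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(ii)} hold for arbitrary densities $f_k$ and arbitrary numbers $I_k>0$.
\end{thm}

When \eqref{eq:RGG} fails, the optimal acceptance rate may differ from $a_*$. In the classes of densities studied in \cite{SR}, \cite{NRY} and \cite{YRR} its limit is at most $a_*$. This upper bound turns out to be false in general.

\begin{thm}\label{thm:optimal}
If $f$ is a probability density on $\R^d$ and $\sigma>0$ maximizes $\mathcal E_f$, then $a_f(\sigma)\leq e^{-d/(d+4)}$. On the other hand, there are smooth radial densities $f_d$ on $\R^d$, with compact support and finite Fisher information, such that every sequence of maximizers $\sigma_d$ of $\mathcal E_{f_d}$ satisfies
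$$
\liminf_{d\to\infty}a_{f_d}(\sigma_d)>a_*.
$$
\end{thm}

\begin{rmk}
Both inequalities in Theorem \ref{thm:main} are asymptotically sharp. If $f_k=\pi^{\otimes k}$ and $I(\pi)<\infty$, then $\Xi_{f_k}$ has independent and identically distributed coordinates. Condition (iv) is then the law of large numbers, and we recover \eqref{eq:RGG}. For the standard Gaussian density we have $I(f)=d$ and
$$
\mathcal E_f(\sigma)=\E\left[2|\sigma Z|^2\Phi(-|\sigma Z|/2)\right]\leq c_*=c_*\frac d{I(f)}\qquad\text{for every }\sigma>0 .
$$
Hence, up to the factor $1-3/d$, no way of choosing $\sigma$ has a better guarantee in terms of $d$ and $I(f)$ than the $0.234$ rule.
\end{rmk}

\begin{rmk}
A linear change of variables gives an affine invariant form of \eqref{eq:main}. Let $J=4\int\nabla\sqrt f\otimes\nabla\sqrt f$ be the Fisher information matrix. A centered Gaussian proposal with positive definite covariance $\Sigma$ has acceptance rate at least $2\Phi(-\frac12\sqrt{\operatorname{tr}(\Sigma J)})$.
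\end{rmk}

\begin{rmk}
If $f=e^{-V}$ with $V\in C^2(\R^d)$ and $\sqrt f\in H^2(\R^d)$, then $4\Delta\sqrt f=(|\nabla V|^2-2\Delta V)\sqrt f$. By Plancherel's theorem, $4|\Xi_f|^2$ and $(|\nabla V|^2-2\Delta V)(X)$ have the same variance. For such densities, (iv) therefore follows from the single condition
$$
\operatorname{Var}_{f_k}\left(|\nabla V_k|^2-2\Delta V_k\right)=o(I_k^2).
$$
\end{rmk}

\begin{rmk}
All our statements concern one step of the stationary chain. We do not prove diffusion limits or mixing estimates. Theorem \ref{thm:optimal} places the supremum of the limiting optimal acceptance rates in $(a_*,1/e]$, and we do not determine its exact value.
\end{rmk}

The proofs are organized in the following way. In Section \ref{sec:prelim} we fix the notation and write $a_f$ as a Gaussian average of the functional covariogram of $f$. We then express the covariogram through the Fourier transforms of the complex powers $f^{\frac12+is}$, $s\in\R$.

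Section \ref{sec:ineq} contains the proof of Theorem \ref{thm:main}. The Dirichlet energy of each complex power is controlled by $I(f)$, and Jensen's inequality, applied separately for each $s$, produces the right-hand side of \eqref{eq:main}.

Section \ref{sec:equality} deals with the cases of asymptotic equality. Its main step shows that if a positive function is nearly an eigenfunction of the Laplacian, then so are its complex powers, with errors that do not depend on the dimension. Finally, Theorem \ref{thm:optimal} is proved in Section \ref{sec:optimal}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm and for the Lebesgue measure. The norm and the inner product of $L^2(\R^d)$ are $\Vert\cdot\Vert$ and $\langle\cdot,\cdot\rangle$. For matrix-valued functions they are taken with respect to the Hilbert--Schmidt norm. We put $\varphi=\Phi'$ and $\widehat u(\xi)=(2\pi)^{-d/2}\int u(x)e^{-ix\cdot\xi}dx$.

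The \textit{covariogram} of a probability density $f$ is the function
$$
g_f(h):=\int_{\R^d}\min\{f(x),f(x+h)\}dx,\qquad h\in\R^d .
$$
This functional version of the covariogram of a set was studied, for log-concave $f$, by Alonso-Guti\'errez, Bernu\'es and Gonz\'alez Merino \cite{ABG}. Conditioning on $Z$ gives
\begin{equation}\label{eq:cov}
a_f(\sigma)=\E g_f(\sigma Z),\qquad\mathcal E_f(\sigma)=\E\left[|\sigma Z|^2g_f(\sigma Z)\right].
\end{equation}

Let $\psi=\sqrt f$. For $s\in\R$ we write $\zeta=1+2is$, so that $\psi^\zeta=f^{\frac12+is}$, with the convention $0^\zeta=0$. The derivative of $t\mapsto t^\zeta$ has modulus $|\zeta|$ on $(0,\infty)$, and hence
\begin{equation}\label{eq:lip}
|t_1^\zeta-t_2^\zeta|\leq|\zeta||t_1-t_2|,\qquad t_1,t_2\geq0 .
\end{equation}
Since $\Vert\psi^\zeta\Vert=1$, the function $|\widehat{\psi^\zeta}|^2$ is the density of a probability measure $\mu_{f,s}$ on $\R^d$. This measure depends continuously on $s$ in total variation, and $\mu_{f,0}$ is the law of $\Xi_f$. We define
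$$
m_f(s,\sigma):=\int_{\R^d}e^{-\sigma^2|\xi|^2/2}d\mu_{f,s}(\xi).
$$
Let $\nu$ be the Cauchy distribution
$$
d\nu(s)=\frac1{2\pi}\,\frac{ds}{\frac14+s^2},
$$
whose characteristic function is $\int e^{isw}d\nu(s)=e^{-|w|/2}$, and let $\mu_f:=\int\mu_{f,s}\,d\nu(s)$. It is an absolutely continuous probability measure on $\R^d$.

The next lemma uses the spectral representation of the kernel $\min\{t_1,t_2\}$, which is known from the theory of homogeneous positive definite kernels (see \cite{F} and \cite{VZ}).

\begin{lemma}\label{lem:rep}
For every probability density $f$ on $\R^d$ and every $\sigma>0$,
\begin{align}
a_f(\sigma)&=\int_\R m_f(s,\sigma)d\nu(s)=\int_{\R^d}e^{-\sigma^2|\xi|^2/2}d\mu_f(\xi),\label{eq:a}\\
\mathcal E_f(\sigma)&=\sigma^2\int_{\R^d}(d-\sigma^2|\xi|^2)e^{-\sigma^2|\xi|^2/2}d\mu_f(\xi),\label{eq:E}\\
m_f(s,\sigma)&=\E e^{(\frac12+is)W_f(\sigma)},\label{eq:m}
\end{align}
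where the last exponential is $0$ when $W_f(\sigma)=-\infty$. Furthermore, $s\mapsto m_f(s,\sigma)$ is $2$-Lipschitz.
\end{lemma}

\begin{proof}
For $t_1,t_2>0$,
$$
\min\{t_1,t_2\}=\sqrt{t_1t_2}\,e^{-\frac12|\log(t_1/t_2)|}=\int_\R t_1^{\frac12+is}t_2^{\frac12-is}d\nu(s),
$$
and the first and last expressions vanish if $t_1t_2=0$. As $\psi(\cdot+h)\psi$ is integrable, the theorems of Fubini and Plancherel give
$$
g_f(h)=\int_\R\langle\psi^\zeta(\cdot+h),\psi^\zeta\rangle d\nu(s),\qquad
\langle\psi^\zeta(\cdot+h),\psi^\zeta\rangle=\int_{\R^d}e^{ih\cdot\xi}d\mu_{f,s}(\xi).
$$
We substitute this in \eqref{eq:cov} and use that
$$
\E e^{i\sigma Z\cdot\xi}=e^{-\sigma^2|\xi|^2/2},\qquad
\E\left[|Z|^2e^{i\sigma Z\cdot\xi}\right]=(d-\sigma^2|\xi|^2)e^{-\sigma^2|\xi|^2/2}.
$$
This proves \eqref{eq:a} and \eqref{eq:E}. Both sides of \eqref{eq:m} are equal to $\E\langle\psi^\zeta(\cdot+\sigma Z),\psi^\zeta\rangle$.

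Finally, $|w|\leq2\cosh(w/2)$, that is, $|w|e^{w/2}\leq1+e^w$ for every $w\in\R$. Since $\E e^{W_f(\sigma)}\leq1$, the Lipschitz bound follows from \eqref{eq:m}.
\end{proof}

The function in \eqref{eq:RGG} has a representation of the same kind.

\begin{lemma}\label{lem:Phi}
For every $\ell\geq0$,
$$
\int_\R e^{-\frac{\ell^2}2(\frac14+s^2)}d\nu(s)=2\Phi\left(-\frac\ell2\right).
$$
\end{lemma}

\begin{proof}
Both sides are continuous on $[0,\infty)$ and equal to $1$ at $\ell=0$. For $\ell>0$ the derivative of the left-hand side is
$$
-\frac{\ell}{2\pi}e^{-\ell^2/8}\int_\R e^{-\ell^2s^2/2}ds=-\varphi(\ell/2),
$$
which is also the derivative of the right-hand side.
\end{proof}

\section{Proof of the inequalities in Theorem \ref{thm:main}}\label{sec:ineq}

We compare the integrands in \eqref{eq:a} and in Lemma \ref{lem:Phi} at each value of $s$.

\begin{lemma}\label{lem:jensen}
If $I(f)<\infty$, then for every $s\in\R$ and $\sigma>0$,
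$$
m_f(s,\sigma)\geq e^{-\frac{\sigma^2I(f)}2(\frac14+s^2)}.
$$
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ be the canonical basis. By Fatou's lemma, Plancherel's theorem and \eqref{eq:lip},
$$
\int_{\R^d}\xi_j^2d\mu_{f,s}(\xi)\leq\liminf_{t\to0}\frac{\Vert\psi^\zeta(\cdot+te_j)-\psi^\zeta\Vert^2}{t^2}\leq|\zeta|^2\Vert\partial_j\psi\Vert^2 .
$$
Summing over $j$, we get $\int|\xi|^2d\mu_{f,s}\leq(\frac14+s^2)I(f)$. The function $u\mapsto e^{-\sigma^2u/2}$ is convex and decreasing, so the result follows from Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:jump}
For every probability density $f$ on $\R^d$ and every $\sigma>0$,
$$
\sigma^2a_f(\sigma)\big(d+2\log a_f(\sigma)\big)\leq\mathcal E_f(\sigma)\leq d\sigma^2a_f(\sigma).
$$
In particular, $|\mathcal E_f(\sigma)-d\sigma^2a_f(\sigma)|\leq\sigma^2$.
\end{lemma}

\begin{proof}
Regard $Y=e^{-\sigma^2|\xi|^2/2}\in(0,1]$ as a random variable on $(\R^d,\mu_f)$. By Lemma \ref{lem:rep}, its mean is $a_f(\sigma)$ and
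$$
\mathcal E_f(\sigma)=\sigma^2\int(dY+2Y\log Y)\,d\mu_f .
$$
The function $y\log y$ is convex and takes values in $[-1/e,0]$ on $(0,1]$. All the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We integrate the inequality of Lemma \ref{lem:jensen} with respect to $\nu$. By \eqref{eq:a} and Lemma \ref{lem:Phi} with $\ell=\sigma\sqrt{I(f)}$, this gives \eqref{eq:main}.

Since $\mu_f$ is absolutely continuous, \eqref{eq:a} shows that $a_f$ is continuous and decreases strictly from $1$ to $0$ on $(0,\infty)$. Thus $\sigma_f$ exists and is unique. By \eqref{eq:main} we have $a_f(\ell_*/\sqrt{I(f)})\geq a_*$, and so $\sigma_f^2\geq\ell_*^2/I(f)$. Inequality \eqref{eq:jump} is trivial if $d\leq3$. If $d>3$, then Lemma \ref{lem:jump} and $a_*>e^{-3/2}\approx0.223$ give
$$
\mathcal E_f(\sigma_f)\geq\sigma_f^2a_*(d-3)\geq c_*\frac{d-3}{I(f)}.
$$
\end{proof}

\begin{rmk}
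The argument applies to every acceptance rule of the form $\alpha(w)=\int e^{(\frac12+is)w}d\nu'(s)$ with $\nu'$ a finite, even, positive measure. By \eqref{eq:m} and Lemma \ref{lem:jensen}, $\E\alpha(W_f(\sigma))\geq\E\alpha(G)$, where $G$ has law $N(-\ell^2/2,\ell^2)$ and $\ell=\sigma\sqrt{I(f)}$. Barker's rule $\alpha(w)=e^w/(1+e^w)$ corresponds to $d\nu'(s)=ds/(2\cosh\pi s)$.
\end{rmk}

\section{Characterization of the asymptotic equality in Theorem \ref{thm:main}}\label{sec:equality}

Asymptotic equality in \eqref{eq:main} requires asymptotic equality in Lemma \ref{lem:jensen} for every $s$, whereas condition (iv) only concerns $s=0$. To pass from $s=0$ to the other values we use the following estimate. The integration by parts in its proof is familiar from the study of square roots and of the Fisher information, see \cite{LV} and \cite{GST}.

\begin{lemma}\label{lem:eigen}
Let $p$ be the standard Gaussian density on $\R^d$, let $0\leq\psi\in L^2(\R^d)$ be non-zero, and put $u=p*\psi/\Vert p*\psi\Vert$. Define
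$$
\lambda:=\Vert\nabla u\Vert^2,\qquad v:=\Delta u+\lambda u,\qquad w:=\frac{|\nabla u|^2}{u}-\lambda u .
$$
Then $v,w\in L^2(\R^d)$ and
\begin{equation}\label{eq:w}
\Vert w\Vert^2\leq\Vert v\Vert\Vert w\Vert+2(\lambda+\Vert w\Vert)\sqrt{\Vert v\Vert(\Vert v\Vert+\Vert w\Vert)}.
\end{equation}
Moreover, for every $s\in\R$ and $\zeta=1+2is$,
\begin{equation}\label{eq:powers}
\big\Vert\Delta u^\zeta+|\zeta|^2\lambda u^\zeta\big\Vert\leq|\zeta|\big(\Vert v\Vert+2|s|\Vert w\Vert\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ is smooth and strictly positive, and all its derivatives belong to $L^2$. Let $q=|\nabla u|^2/u$. Since $\nabla p(x)=-xp(x)$, the Cauchy--Schwarz inequality gives
$$
q\leq\frac{(|\cdot|^2p)*\psi}{\Vert p*\psi\Vert},
$$
and so $q\in L^2$. We have $\Vert u\Vert=1$, $\langle q,u\rangle=\lambda$ and $\langle\Delta u,u\rangle=-\lambda$. Hence $v$ and $w$ are orthogonal to $u$, and
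\begin{equation}\label{eq:orth}
\Vert\Delta u\Vert^2=\lambda^2+\Vert v\Vert^2,\qquad\Vert q\Vert^2=\lambda^2+\Vert w\Vert^2,\qquad\langle q,\Delta u\rangle=-\lambda^2+\langle v,w\rangle .
\end{equation}

Consider the matrix-valued function $Q=\nabla u\otimes\nabla u/u$, whose Hilbert--Schmidt norm is $q$ at each point. The vector field $q\nabla u$ is smooth and integrable, and so is its divergence
$$
\operatorname{div}(q\nabla u)=q\Delta u+2\operatorname{tr}(Q\nabla^2u)-q^2 .
$$
Multiplying by cutoff functions whose gradients tend uniformly to $0$, we see that this divergence has integral $0$. Therefore
$$
2\langle Q,\nabla^2u\rangle=\Vert q\Vert^2-\langle q,\Delta u\rangle .
$$
Let $T=Q-\nabla^2u$. By Plancherel's theorem $\Vert\nabla^2u\Vert=\Vert\Delta u\Vert$, so the last identity and \eqref{eq:orth} yield
\begin{align*}
\Vert T\Vert^2&=\Vert\Delta u\Vert^2+\langle q,\Delta u\rangle=\Vert v\Vert^2+\langle v,w\rangle,\\
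2\langle Q,T\rangle&=\Vert q\Vert^2+\langle q,\Delta u\rangle=\Vert w\Vert^2+\langle v,w\rangle .
\end{align*}
Now \eqref{eq:w} follows from $\langle Q,T\rangle\leq\Vert q\Vert\Vert T\Vert\leq(\lambda+\Vert w\Vert)\Vert T\Vert$.

For the last assertion, note that $\zeta(\zeta-2)=-|\zeta|^2$. Thus
$$
\Delta u^\zeta=\zeta u^{\zeta-1}\big(\Delta u+(\zeta-1)q\big)=-|\zeta|^2\lambda u^\zeta+\zeta u^{\zeta-1}(v+2isw).
$$
Since $|u^{\zeta-1}|=1$, we obtain \eqref{eq:powers}.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $f_k$ be probability densities on $\R^{d_k}$ such that $|\Xi_{f_k}|\to\frac12$ in probability. Then, for every $s\in\R$ and $\ell>0$,
$$
\lim_{k\to\infty}m_{f_k}(s,\ell)=e^{-\frac{\ell^2}2(\frac14+s^2)}.
$$
\end{lemma}

\begin{proof}
Let $u_k,\lambda_k,v_k,w_k$ be given by Lemma \ref{lem:eigen} for $\psi_k=\sqrt{f_k}$. Write $R_k=|\Xi_{f_k}|^2$ and $b_k=\Vert p*\psi_k\Vert$, so that $\widehat{u_k}=b_k^{-1}e^{-|\xi|^2/2}\widehat{\psi_k}$. Since $R_k\to\frac14$ in probability, bounded convergence gives $b_k^2=\E e^{-R_k}\to e^{-1/4}$, and then
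\begin{align*}
\Vert u_k-\psi_k\Vert^2&=\E\big(b_k^{-1}e^{-R_k/2}-1\big)^2\to0,\\
\lambda_k&=b_k^{-2}\E\big[R_ke^{-R_k}\big]\to\tfrac14,\\
\Vert v_k\Vert^2&=b_k^{-2}\E\big[R_k^2e^{-R_k}\big]-\lambda_k^2\to0 .
\end{align*}
It follows that $\Vert w_k\Vert\to0$. Indeed, if $\Vert w_k\Vert\geq\delta>0$ along a subsequence, then dividing \eqref{eq:w} by $\Vert w_k\Vert^2$ and passing to the limit gives $1\leq0$.

Fix $s$ and $\ell$. By \eqref{eq:powers} and Plancherel's theorem,
$$
\int_{\R^{d_k}}\big(|\xi|^2-|\zeta|^2\lambda_k\big)^2d\mu_{u_k^2,s}(\xi)\to0 .
$$
As $|\zeta|^2\lambda_k\to\frac14+s^2$, we deduce that $m_{u_k^2}(s,\ell)\to e^{-\frac{\ell^2}2(\frac14+s^2)}$. Finally, $\psi_k^\zeta$ and $u_k^\zeta$ are unit vectors in $L^2$, so \eqref{eq:lip} gives
$$
\big|m_{f_k}(s,\ell)-m_{u_k^2}(s,\ell)\big|\leq2\Vert\psi_k^\zeta-u_k^\zeta\Vert\leq2|\zeta|\Vert\psi_k-u_k\Vert\to0 .
$$
\end{proof}

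\begin{proof}[Proof of Theorem \ref{thm:equality}]
Multiplying $X$ and $\sigma$ by $\sqrt{I_k}$ leaves $W_{f_k}(\sigma)$ unchanged and divides $\Xi_{f_k}$ by $\sqrt{I_k}$. We may therefore assume that $I_k=1$.

Suppose that (iv) holds. Fix $\ell>0$, write $W_k=W_{f_k}(\ell)$, and let $G$ have law $N(-\ell^2/2,\ell^2)$. By \eqref{eq:m} and Lemma \ref{lem:limit},
$$
\E e^{(\frac12+is)W_k}\to e^{-\frac{\ell^2}2(\frac14+s^2)}=\E e^{(\frac12+is)G}\qquad\text{for every }s\in\R .
$$
By L\'evy's continuity theorem, the finite measures $e^{t/2}\PP(W_k\in dt)$ on $\R$ converge weakly to $e^{t/2}\PP(G\in dt)$. Hence $\E\chi(W_k)\to\E\chi(G)$ for every continuous function $\chi$ with compact support in $\R$. Since the law of $G$ has total mass $1$, this proves (iii). The function $\min\{1,e^t\}$ is bounded and continuous, so (iii) implies (ii). The Fisher information has not been used so far, which justifies the last sentence of the theorem.

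Clearly (ii) implies (i). Suppose that (i) holds for some $\ell>0$, with $I(f_k)=1$, and let
$$
D_k(s)=m_{f_k}(s,\ell)-e^{-\frac{\ell^2}2(\frac14+s^2)}.
$$
These functions are non-negative by Lemma \ref{lem:jensen}, and they have a common Lipschitz constant by Lemma \ref{lem:rep}. By \eqref{eq:a} and Lemma \ref{lem:Phi}, condition (i) says that $\int D_kd\nu\to0$. The density of $\nu$ is positive and continuous, so $D_k(0)\to0$.

Since $\E|\Xi_{f_k}|^2=\frac14$, we can write $D_k(0)=\E\Theta(|\Xi_{f_k}|^2)$, where
$$
\Theta(t)=e^{-\ell^2t/2}-e^{-\ell^2/8}\left(1-\frac{\ell^2}2\Big(t-\frac14\Big)\right).
$$
The function $\Theta$ is strictly convex and $\Theta(\frac14)=\Theta'(\frac14)=0$. Thus it is non-negative, and it is bounded away from $0$ outside each neighborhood of $\frac14$. By Markov's inequality $|\Xi_{f_k}|^2\to\frac14$ in probability, which is (iv).
\end{proof}

\section{Proof of Theorem \ref{thm:optimal}}\label{sec:optimal}

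The examples are smoothed uniform densities on spherical shells. We begin with the one-dimensional problem that describes their limit.

Put $A(\sigma)=2\Phi(-\sigma/2)$. For $r>0$, let $T_r$ have density $e^t/(1-e^{-r})$ on $[-r,0]$, and let $N$ be a standard normal variable independent of $T_r$. For $\sigma\geq0$ define
$$
A_r(\sigma):=\PP\left(-r\leq T_r+\sigma N+\frac{\sigma^2}2\leq0\right).
$$

\begin{lemma}\label{lem:shell}
If $r$ is large enough, the maximizers of $\sigma^2A_r(\sigma)$ form a non-empty compact subset of $(0,\infty)$ on which $A_r>a_*$.
\end{lemma}

\begin{proof}
For $\sigma>0$, $S=\sigma N+\sigma^2/2$ and $b,c\in\R$ we have
\begin{align*}
\int_{-\infty}^be^t\,\PP(t+S\leq c)dt&=\E\min\{e^b,e^{c-S}\}\\
&=e^b\Phi\left(\frac{c-b}\sigma-\frac\sigma2\right)+e^c\Phi\left(\frac{b-c}\sigma-\frac\sigma2\right).
\end{align*}
The case $b=c=0$ shows that $A_r\leq A/(1-e^{-r})$. Combining the four cases $b,c\in\{0,-r\}$, we get
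\begin{equation}\label{eq:Ar}
A_r=(1+\eta)A-\eta U_r,
\end{equation}
where
$$
\eta=\frac{2e^{-r}}{1-e^{-r}},\qquad U_r(\sigma)=\Phi\left(\frac r\sigma-\frac\sigma2\right)+e^r\Phi\left(-\frac r\sigma-\frac\sigma2\right).
$$
As $r\to\infty$, the Gaussian tail estimates give $U_r\to1$ and $U_r'\to0$ uniformly on compact subsets of $(0,\infty)$.

The derivative of $\sigma^2A(\sigma)$ is $\sigma H(\sigma)$, where $H=2A+\sigma A'$. Here $A'(\sigma)=-\varphi(\sigma/2)$ and
$$
H'(\sigma)=A'(\sigma)\left(3-\frac{\sigma^2}4\right).
$$
So $H$ decreases on $(0,2\sqrt3)$ and then increases to $0$. Also $H(2)=4\Phi(-1)-2\varphi(1)\approx0.15$ is positive. Hence $\ell_*$ is the only zero of $H$, and $2<\ell_*<2\sqrt3$.

The function $\sigma^2A_r(\sigma)$ is continuous and positive on $(0,\infty)$. It tends to $0$ at both ends, uniformly in $r\geq1$, and it converges locally uniformly to $\sigma^2A(\sigma)$ as $r\to\infty$. Thus its maximizers form a non-empty compact set, and any choice of maximizers $\sigma_r$ satisfies $\sigma_r\to\ell_*$. By \eqref{eq:Ar}, the equation for a critical point reads
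$$
(1+\eta)H(\sigma_r)=\eta\big(2U_r(\sigma_r)+\sigma_rU_r'(\sigma_r)\big)=2\eta+o(\eta).
$$
Since $H'(\ell_*)\neq0$, this gives $\sigma_r-\ell_*=2\eta/H'(\ell_*)+o(\eta)$. Substituting in \eqref{eq:Ar},
$$
A_r(\sigma_r)=a_*+\eta\left(\frac2{3-\ell_*^2/4}-1+a_*\right)+o(\eta).
$$
The coefficient of $\eta$ is positive because $0<3-\ell_*^2/4<2$. As the choice of $\sigma_r$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Let $\sigma>0$ maximize $\mathcal E_f$, and write $a=a_f(\sigma)$ and $t=\sigma^2|\xi|^2/2$. Differentiating \eqref{eq:E} with respect to $\sigma^2$, which is allowed because the differentiated integrand is bounded, we get
$$
\int_{\R^d}\big(d-(d+4)t+2t^2\big)e^{-t}d\mu_f=0 .
$$
We drop the non-negative term $2t^2$ and apply Jensen's inequality to the concave function $-y\log y$. This gives
$$
d\,a\leq(d+4)\int_{\R^d}te^{-t}d\mu_f\leq(d+4)\,a\log\frac1a,
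$$
that is, $a\leq e^{-d/(d+4)}$.

For the second part, fix $r$ as in Lemma \ref{lem:shell}. For $d>r$ let $\widetilde f_d$ be the uniform density on $\{x\in\R^d:d-r\leq|x|\leq d\}$. Choose radial densities $f_d$ such that $\sqrt{f_d}$ is smooth, $f_d\leq2\widetilde f_d$ and $\int|f_d-\widetilde f_d|\to0$. The finitely many remaining dimensions are irrelevant.

Suppose first that $\sigma_d\to\sigma\in[0,\infty)$, and let $X$ have density $\widetilde f_d$. Since $(1+t/d)^d\to e^t$, the variable $|X|-d$ converges in law to $T_r$. The variable $N_d=Z\cdot X/|X|$ is standard normal and independent of $X$, and
$$
|X+\sigma_dZ|-|X|=\frac{2\sigma_d|X|N_d+\sigma_d^2|Z|^2}{|X+\sigma_dZ|+|X|}.
$$
As $|X|/d\to1$ and $|Z|^2/d\to1$ in probability, this expression differs from $\sigma N_d+\sigma^2/2$ by a term that tends to $0$ in probability. The acceptance rate of $\widetilde f_d$ is the probability that $X+\sigma_dZ$ lies in the shell, so $a_{\widetilde f_d}(\sigma_d)\to A_r(\sigma)$. We also have $|g_{f_d}-g_{\widetilde f_d}|\leq2\int|f_d-\widetilde f_d|$. By \eqref{eq:cov} and Lemma \ref{lem:jump},
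\begin{equation}\label{eq:conv}
a_{f_d}(\sigma_d)\to A_r(\sigma),\qquad\frac{\mathcal E_{f_d}(\sigma_d)}d\to\sigma^2A_r(\sigma).
\end{equation}

It remains to exclude large step sizes. Let $B\subseteq\R^d$ be the ball of radius $d$ centered at the origin. The shell occupies a fraction at least $1-e^{-r}$ of $B$. If $B\cap(B+h)$ is non-empty, it is contained in a ball of radius $(d^2-|h|^2/4)^{1/2}$. Hence, with $C=2/(1-e^{-r})$,
$$
g_{f_d}(h)\leq C\,\frac{|B\cap(B+h)|}{|B|}\leq Ce^{-|h|^2/(8d)}.
$$
By \eqref{eq:cov}, for every $\sigma>0$,
$$
\frac{\mathcal E_{f_d}(\sigma)}d\leq C\,\E\big[Ye^{-Y/8}\big],\qquad Y=\frac{\sigma^2|Z|^2}d .
$$
For fixed $d$ the right-hand side tends to $0$ as $\sigma\to0$ and as $\sigma\to\infty$, so the continuous function $\mathcal E_{f_d}$ attains its maximum. The same bound shows that $\mathcal E_{f_d}(\sigma_d)/d\to0$ whenever $d\to\infty$ and $\sigma_d\to\infty$.

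Together with \eqref{eq:conv}, applied along subsequences, this shows that every sequence of maximizers $\sigma_d$ is bounded and that its limit points maximize $\sigma^2A_r(\sigma)$. By Lemma \ref{lem:shell} and \eqref{eq:conv}, $\liminf_{d\to\infty}a_{f_d}(\sigma_d)>a_*$.
\end{proof}

\end{document}
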